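\documentclass[a4paper,10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\Rp}{\R_{>0}}
\newcommand{\Ro}{\R_{\ge0}}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\Sf}{\mathcal S_f}
\newcommand{\Do}{D^\circ}
\newcommand{\Mlog}{(M,D)^{\mathrm{log}}}
\newcommand{\Malog}{(M,D)^{\mathrm{alog}}}
\newcommand{\Mtop}{(M,D)^{\mathrm{top}}}
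\newcommand{\Mcpl}{(M,D)^{\mathrm{cpl}}}
\newcommand{\flog}{f^{\mathrm{log}}}
\newcommand{\falog}{f^{\mathrm{alog}}}
\newcommand{\KK}[1]{K_0\big(\mathrm{Var}^{\C^*}_{#1\times\C^*}\big)}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ord}{ord}

\title{Motivic and topological Milnor fibrations\\ from a single torus bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Campesato, Fichou and Parusi\'nski proved that, for a regular function with normal
crossings, one logarithmic construction yields both the motivic Milnor fibre and
A'Campo's model of the Milnor fibration. We give a short proof. On a torus bundle
over the ambient variety, the function is a unit times a monomial in globally
defined functions $z_i$. The motivic Milnor fibre comes from this unit on the locus
$z_i\in\{0,1\}$, and A'Campo's model comes from its argument on the locus $z_i\ge0$.

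We also reprove the two companion theorems of these authors. Finally, one product
decomposition of the torus bundle shows that the motivic Milnor fibre is invariant
under blowings-up in the unlocalised Grothendieck ring.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}
An embedded resolution of a complex hypersurface gives two descriptions of its
Milnor fibration. N.~A'Campo \cite{AC75} builds topological models of the fibration
and of its monodromy out of real oriented blowings-up. J.~Denef and F.~Loeser
\cite{DL98} attach to it a virtual variety, the motivic Milnor fibre. In the form
given by Guibert--Loeser--Merle \cite{GLM06}, the latter is an alternating sum of
torus bundles over the strata of the divisor.

J.-B.~Campesato, G.~Fichou and A.~Parusi\'nski \cite{CFP} relate the two
descriptions through the log-space of K.~Kato and C.~Nakayama \cite{KN99} and a
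variant of it in which $\C^*$ takes the place of $S^1$. They first construct
geometric models by a real oriented, multi-parameter version of MacPherson's graph
construction. They then identify log points with normal vectors, and carry these
vectors to the geometric models by differentiating the sections that define the
divisor.

The purpose of this paper is to remove these intermediate steps. We use no graph
construction, no normal bundle and no derivative. Both comparisons become cases of
one lemma, whose only input is unique factorisation in a regular local ring.

Several ingredients are known. Encoding a log structure by line bundles with
sections goes back to Deligne and Faltings. For real oriented blowings-up and
Kato--Nakayama spaces from this point of view, see \cite{ACG} and \cite{TV}. The
coincidence of these two kinds of spaces is classical, see the survey \cite{PP}, and
it is applied to the Milnor fibration in \cite{Cau16}. The $\C^*$-valued log points
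are Deligne's tangential base points, see \cite{DPP}. Formula \eqref{eq:dictionary}
below and its evaluation on $f$ occur in the proofs of
\cite[Theorem 4.8 and Proposition 4.11]{CFP}, where the formula is derived from the
normal bundles. Our contribution is to start from it and to read it on one torus
bundle over the whole variety. This treats all the strata and both log-spaces at
once, and it also shortens the study of blowings-up.

\subsection{Set-up}\label{ss:setup}
Throughout, $f$ is a regular function on a nonsingular complex algebraic variety
$M$, and its zero set $D$ is a simple normal crossings divisor with irreducible
components $D_i$, $i\in I$. Choose a section $s_i$ of $L_i=\OO_M(D_i)$ with divisor
$D_i$. If $N_i\ge1$ denotes the order of $f$ along $D_i$, then
\[
f=u\prod_{i\in I}s_i^{N_i},
\]
where $u$ is a nowhere vanishing section of $\bigotimes_iL_i^{-N_i}$. For $x\in M$
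and $J\subset I$, put
\[
J(x)=\{i\in I:x\in D_i\},\qquad \Do_J=\{x\in M:J(x)=J\}.
\]

\subsection{Outline of the paper and main results}
Section \ref{sec:objects} contains only definitions: those of the two log-spaces
with their maps
\[
\falog_{|D}:\Malog_{|D}\to\C^*,\qquad \flog_{|D}:\Mlog_{|D}\to S^1,
\]
of A'Campo's first model $\sign f:\Mtop_{|D}\to S^1$, and of the motivic Milnor
fibre $\Sf$. In Section \ref{sec:torus} we prove the main theorem of \cite{CFP}.

\begin{thmx}[{\cite[Theorem A]{CFP}}]\label{thm:A}\leavevmode
\begin{enumerate}
\item[(1)] There is a homeomorphism $\Mlog\simeq\Mtop$ over $M$ under which
$\flog_{|D}$ is A'Campo's first model of the topological Milnor fibration.
\item[(2)] For $\varnothing\ne J\subset I$, there is a $(\C^*)^J$-equivariant
isomorphism $\Malog_{|\Do_J}\simeq L_J^\star$ over $\Do_J$ under which $\falog$ is
$f_J$. In particular, the reduction of $\falog_{|D}$ equals $\Sf$.
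\item[(3)] Over each such $\Do_J$, the map $\flog$ is the quotient of $\falog$ by
$\Rp^J$ in the source and by $\Rp$ in the target.
\end{enumerate}
\end{thmx}

The idea is as follows. Let $P\to M$ be the fibre product of the $L_i$ deprived of
their zero sections. On $P$, the sections $s_i$ become functions $z_i$, and $u$
becomes a unit $F$. Then
\[
\Malog=\big\{z_i\in\{0,1\}\text{ for all }i\big\},\qquad
\Mlog=\big\{z_i\in\Ro\text{ for all }i\big\}\big/\Rp^I,
\]
and the maps $\falog$ and $\flog$ are $F$ and $F/|F|$.

The two companion results are proved in \S\ref{ss:B} and Section \ref{sec:second}.
For them we keep the ideas of \cite{CFP}, namely the open mapping theorem and a
normalisation by Hermitian metrics.

\begin{thmx}[{\cite[Theorem B]{CFP}}]\label{thm:B}
The pair $(M,D)$ being given, the map $\sign f:\Mtop_{|D}\to S^1$ determines $\Sf$.
More precisely, its restriction over $\Do_J$ determines the term of index $J$ in
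$\Sf$.
\end{thmx}

\begin{thmx}[{\cite[Theorem C]{CFP}}]\label{thm:C}
The map $\big(\Mcpl\setminus\Mtop\big)/\Rp\to S^1$ induced by the complete Milnor
fibration is A'Campo's second model, up to a homeomorphism over $D$.
\end{thmx}

Section \ref{sec:bl} describes the bundle $P$ of a blowing-up. In Section
\ref{sec:local} we deduce the following statement, in which the Lefschetz motive is
not inverted.

\begin{thmx}[{\cite[Theorem 7.1]{CFP}}]\label{thm:D}
All resolutions of a function $f:(X,x_0)\to(\C,0)$ define the same class
$\mathcal S_{f,x_0}$ in $K_0\big(\mathrm{Var}^{\C^*}_{\C^*}\big)$.
\end{thmx}

Results of this type were obtained earlier by weak factorisation in \cite{GVLM} and
\cite{NS19}, and by Hrushovski--Kazhdan integration in \cite{NP19} and \cite{For19}.
As in \cite{CFP}, our proof of Theorem \ref{thm:D} relies on resolution of
singularities and weak factorisation. The proofs of Theorems \ref{thm:A},
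\ref{thm:B} and \ref{thm:C} are elementary, and no result of \cite{CFP} is used
anywhere. We do not need, and do not reprove, the full list of blowing-up formulae
of \cite[\S6]{CFP}.

\subsection{Notation}
We write $\sign w=w/|w|$ and thereby identify $\C^*/\Rp$ with $S^1$. For a space $Y$
over $M$ and $W\subset M$, the part of $Y$ above $W$ is denoted by $Y_{|W}$.

A \emph{chart} is a Zariski open set $U\subset M$ together with a nowhere vanishing
section $\ell_i$ of $L_i$ over $U$ for every $i\in I$. On a chart we put
$g_i=s_i/\ell_i$ and $u_0=u\prod_i\ell_i^{N_i}$. Thus $g_i$ is an equation of $D_i$,
the function $u_0$ is a unit, and $f=u_0\prod_ig_i^{N_i}$.

\section{The logarithmic, topological, and motivic constructions}\label{sec:objects}

\subsection{Log-spaces}
Let $\M\subset\OO_M$ be the sheaf of multiplicative monoids formed by the functions
with no zero outside $D$. For a subgroup $H\subset\C^*$, set
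\[
(M,D)^H=\big\{(x,\Phi):x\in M,\ \Phi\in\mathrm{Hom}(\M_x,\C^*/H),\
\Phi(w)=w(x)\bmod H\ \text{ for }w\in\OO_x^*\big\}.
\]
For $H=\{1\}$ this is the \emph{algebraic log-space} $\Malog$, and for $H=\Rp$ it is
the \emph{Kato--Nakayama log-space} $\Mlog$. Above $D$, the maps $\falog$ and
$\flog$ induced by $f$ are both given by $(x,\Phi)\mapsto\Phi(f)$.

Take a chart containing $x$. The ring $\OO_x$ is factorial and the $g_j$,
$j\in J(x)$, are pairwise non-associated primes. Hence
\begin{equation}\label{eq:free}
\text{every $g\in\M_x$ is uniquely of the form }\
w\prod_{j\in J(x)}g_j^{a_j},\quad w\in\OO_x^*,\ a_j\in\Z_{\ge0}.
\end{equation}
So a point $\Phi$ above $x$ amounts to an arbitrary choice of the values
$\Phi(g_j)$, $j\in J(x)$.

The space $\Mlog$ carries the coarsest topology for which the projection to $M$
(with its Euclidean topology) and the functions $\Phi\mapsto\Phi(g)$, for $g$ a
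local section of $\M$, are continuous. The stratum $\Malog_{|\Do_J}$ is a variety,
identified over a chart with $(\Do_J\cap U)\times(\C^*)^J$ by the coordinates
$\big(x,(\Phi(g_j))_{j\in J}\big)$. The torus $(\C^*)^J$ acts on it by
$(t\cdot\Phi)(g)=\Phi(g)\prod_{j\in J}t_j^{\ord_{D_j}g}$.

\subsection{A'Campo's first model}
The real oriented blowing-up of $M$ along $D_i$ is the space of rays
$\Rp v_i\subset L_{i,x}$, $v_i\ne0$, whose closure contains $s_i(x)$. Let $\Mtop$ be
the fibre product of these spaces over $M$. Over a chart,
\[
\Mtop_{|U}=\big\{(x,\theta)\in U\times(S^1)^I:
g_i(x)=|g_i(x)|\,\theta_i\text{ for all }i\big\}.
\]
In polar coordinates, this is a manifold with corners whose interior is
$M\setminus D$. \emph{A'Campo's first model} \cite{AC75} is the restriction to the
boundary $\Mtop_{|D}$ of the continuous extension of $\sign f:M\setminus D\to S^1$.
The extension, which is unique by density, is still denoted by $\sign f$.

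\subsection{The motivic Milnor fibre}\label{ss:motivic}
Let $S$ be a variety. Consider the morphisms $(\pi,\varphi):Y\to S\times\C^*$, where
$Y$ is a variety with a good $\C^*$-action (each orbit lies in an affine open set),
$\pi$ is invariant, and $\varphi(\lambda\cdot y)=\lambda^n\varphi(y)$ for some
integer $n\ge1$. As a group, the Grothendieck ring $\KK S$ is generated by their
equivariant isomorphism classes, subject to the following relations
\cite{GLM06}, \cite[\S3.3]{CFP}.
\begin{enumerate}
\item[(i)] $[Y]=[Y']+[Y\setminus Y']$ for $Y'\subset Y$ closed and invariant.
\item[(ii)] The class of $Y\times\C^m\to Y\to S\times\C^*$ is the same for all good
actions lifting the action on $Y$.
\item[(iii)] $[Y]$ is unchanged when the action is composed with
$\lambda\mapsto\lambda^e$, $e\ge1$.
\end{enumerate}
The class in (ii) is $\LL^m[Y]$, where $\LL$ denotes the Lefschetz motive. A
morphism $S\to S'$ induces a push-forward by composition, and a point of $S$ induces
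a restriction to the fibre.

For $\varnothing\ne J\subset I$, let $L_J^\star$ be the variety of all
$(x,(v_j)_{j\in J})$ with $x\in\Do_J$ and $v_j\in L_{j,x}\setminus\{0\}$. Let
$\pi_J$ be its projection to $D$, and set
\[
f_J\big(x,(v_j)_{j\in J}\big)
=u(x)\prod_{i\notin J}s_i(x)^{N_i}\prod_{j\in J}v_j^{N_j}\in\C^*.
\]
With $\C^*$ acting through the diagonal of $(\C^*)^J$, the \emph{motivic Milnor
fibre} is
\begin{equation}\label{eq:Sf}
\Sf=-\sum_{\varnothing\ne J\subset I}(-1)^{|J|}
\big[(\pi_J,f_J):L_J^\star\to D\times\C^*\big]\in\KK D.
\end{equation}
Other positive weights give the same class, see Lemma \ref{lem:weights}. The
\emph{reduction} of $\falog_{|D}$ is the same sum with $\Malog_{|\Do_J}$ and
$\falog$ in place of $L_J^\star$ and $f_J$.

\section{The torus bundle and the comparison theorem}\label{sec:torus}

\subsection{The torus bundle}
Consider the principal $(\C^*)^I$-bundle
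\[
P=\big\{(x,(v_i)_{i\in I}):x\in M,\ v_i\in L_{i,x}\setminus\{0\}\big\}
\]
and the regular functions
\[
z_i=\frac{s_i(x)}{v_i}:P\to\C,\qquad F=u(x)\prod_{i\in I}v_i^{N_i}:P\to\C^*.
\]
They satisfy
\begin{equation}\label{eq:monomial}
f(x)=F\prod_{i\in I}z_i^{N_i}.
\end{equation}
Over a chart we write $v_i=c_i\ell_i(x)$ with $c_i\in\C^*$, so that $z_i=g_i/c_i$
and $F=u_0\prod_ic_i^{N_i}$. For a subgroup $H\subset\C^*$, the set
\[
P_H=\big\{p\in P:z_i(p)\in H\cup\{0\}\text{ for all }i\in I\big\}
\]
is stable under $H^I$. We write $P_1$ when $H=\{1\}$.

\begin{lemma}\label{lem:key}
There is a bijection $P_H/H^I\to(M,D)^H$ over $M$, $p\mapsto\Phi_p$, given in every
chart by
\begin{equation}\label{eq:dictionary}
\Phi_p(g_i)=c_i\bmod H,\qquad i\in I.
\end{equation}
It satisfies $\Phi_p(f)=F(p)\bmod H$.
\end{lemma}

\begin{proof}
Fix a point $x$ in a chart. Consider the families in $(\C^*/H)^I$ whose $i$-th entry
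is arbitrary if $g_i(x)=0$, and equals $g_i(x)\bmod H$ otherwise. Since
$z_i=g_i/c_i$, the map $p\mapsto(c_i\bmod H)_i$ identifies the fibre of $P_H/H^I$
above $x$ with the set of these families. By \eqref{eq:free}, the map
$\Phi\mapsto(\Phi(g_i))_i$ identifies the fibre of $(M,D)^H$ with the same set. So
\eqref{eq:dictionary} defines a bijection. It is independent of the chart, because
multiplying $\ell_i$ by a unit $w$ divides both sides of \eqref{eq:dictionary} by
$w(x)$. Finally,
$\Phi_p(f)=\Phi_p\big(u_0\prod_ig_i^{N_i}\big)=u_0(x)\prod_ic_i^{N_i}=F(p)$
modulo $H$.
\end{proof}

\subsection{Comparison of the three constructions}\leavevmode

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) Take $H=\Rp$. The condition $z_i\in\Ro$ says that $s_i(x)$ lies in the closure
of the ray $\Rp v_i$. Hence $P_H/H^I=\Mtop$, and the bijection of Lemma
\ref{lem:key} reads $\theta_i=\Phi(g_i)$. By \eqref{eq:free}, the topology of
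$\Mlog$ over a chart is generated by $x$ and the $\Phi(g_i)$, so this bijection is a
homeomorphism. It carries $\Phi\mapsto\Phi(f)$ to the continuous function $\sign F$.
Above $M\setminus D$ all the $z_i$ are positive, so there $\sign F=\sign f$ by
\eqref{eq:monomial}. Thus $\sign F$ is the extension that defines A'Campo's model.

(2) Take $H=\{1\}$. Above $\Do_J$, the conditions $z_i\in\{0,1\}$ say that
$v_i=s_i(x)$ for $i\notin J$, and they leave $v_j$ free for $j\in J$. Hence
$(P_1)_{|\Do_J}=L_J^\star$, and $F$ restricts to $f_J$. The bijection of Lemma
\ref{lem:key} reads $c_j=\Phi(g_j)$, $j\in J$, so it is a $(\C^*)^J$-equivariant
isomorphism of varieties. It carries $\falog$ to $F=f_J$. The reduction of
$\falog_{|D}$ therefore agrees with \eqref{eq:Sf} term by term.

(3) The natural map $\Malog\to\Mlog$ is $\Phi\mapsto\sign\circ\,\Phi$. Above $\Do_J$
it reads $(x,(c_j)_{j\in J})\mapsto(x,(\sign c_j)_{j\in J})$, which is the quotient
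map by $\Rp^J$. An element $t\in\Rp^J$ multiplies $\falog$ by
$\prod_jt_j^{N_j}\in\Rp$, and $\flog(\sign\circ\,\Phi)=\sign\falog(\Phi)$. So
$\flog$ is the map induced between the quotients.
\end{proof}

\subsection{The motive from the topological fibration}\label{ss:B}\leavevmode

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $f'$ be another regular function with zero set $D$, and suppose that
$\sign f'=\sign f$ on $\Mtop_{|\Do_J}$. By Theorem \ref{thm:A}, the regular function
$f'_J/f_J$ on $L_J^\star$ takes its values in $\Rp$. By the open mapping theorem, it
equals a constant $\kappa>0$ on each connected component of $L_J^\star$. These
components are stable under $(\C^*)^J$. Fix $j\in J$ and, on each component,
multiply $v_j$ by $\kappa^{1/N_j}$. We obtain an equivariant automorphism of
$L_J^\star$ over $D$ that pulls $f_J$ back to $f'_J$. Hence $(\pi_J,f_J)$ and
$(\pi_J,f'_J)$ have the same class.
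\end{proof}

\section{The complete Milnor fibration and A'Campo's second model}\label{sec:second}

Let $\Delta=\{\tau\in\Ro^I:\sum_i\tau_i=1\}$. \emph{A'Campo's second model}
(\cite{AC75}, see also \cite[\S5]{CFP}) inserts above each $x\in D$ the face of
$\Delta$ spanned by $J(x)$. It is the space
\begin{equation}\label{eq:second}
\big\{(q,\tau)\in\Mtop_{|D}\times\Delta:
\tau_i=0\text{ unless $q$ lies above }D_i\big\},
\end{equation}
equipped with the map $(q,\tau)\mapsto\sign f(q)$.

We next recall the space $\Mcpl$ of \cite[\S4.2 and Definition 4.4]{CFP}. Compactify
the fibres of $L_i$ by a circle at infinity, that is, consider the classes
$[v_i:t_i]$ of nonzero pairs $(v_i,t_i)\in L_{i,x}\times\Ro$ modulo $\Rp$. In the
fibre product of these disc bundles, $\Mcpl$ is the subspace of the families
$([v_i:t_i])_{i\in I}$ such that every $v_i$ is nonzero and
\[
t_i=0\ \text{ and }\ v_i\in\Rp\,s_i(x)\qquad\text{whenever }x\notin D_i.
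\]
The locus where all the $t_i$ vanish is $\Mtop$. Forgetting the $t_i$ gives a
retraction $\Mcpl\to\Mtop$, whose composition with $\sign f$ is the \emph{complete
Milnor fibration}. The group $\Rp$ acts by multiplying all the $v_i$ by the same
scalar.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Choose a Hermitian metric on each $L_i$. A class $[v_i:t_i]$ with $v_i\ne0$ amounts
to the ray $\Rp v_i$ together with the number $\tau_i=t_i/|v_i|\in\Ro$, and this
correspondence is a homeomorphism. Therefore
\[
\Mcpl\simeq\big\{(q,\tau)\in\Mtop\times\Ro^I:
\tau_i=0\text{ unless $q$ lies above }D_i\big\}.
\]
In these coordinates $\Mtop$ is the locus $\tau=0$, the fibration is $\sign f(q)$,
and $\lambda\in\Rp$ acts by $\tau\mapsto\tau/\lambda$. If $\tau\ne0$, then $q$ lies
above $D$. So $(q,\tau)\mapsto\big(q,\tau/\sum_i\tau_i\big)$ induces a continuous
bijection from $\big(\Mcpl\setminus\Mtop\big)/\Rp$ onto \eqref{eq:second}, which
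commutes with the maps to $D$ and to $S^1$. Its inverse is induced by the inclusion
of \eqref{eq:second} in $\Mcpl$, hence is continuous.
\end{proof}

\begin{rmk}
The geometric monodromy is visible on $P$. For $\lambda\in\R$, multiply $v_i$ by
$\exp\big(2\pi\sqrt{-1}\,\lambda\tau_i/N_i\big)$. The conditions $z_i\in\Ro$ are
preserved, since $z_i=0$ whenever $\tau_i\ne0$. We get a continuous flow on
\eqref{eq:second} that multiplies $\sign F$ by $\exp\big(2\pi\sqrt{-1}\,\lambda\big)$.
\end{rmk}

\section{Behaviour under a blowing-up}\label{sec:bl}

\subsection{Set-up}
Let $C\subset D$ be a closed, irreducible, nonsingular subvariety that has normal
crossings with $D$ and codimension at least $2$ in $M$. The set
$K=\{i\in I:C\subset D_i\}$ is non-empty. The centre $C$ is covered by charts on
which its ideal is generated by a regular sequence
\[
h=\big((g_k)_{k\in K},y_1,\dots,y_m\big).
\]
We call such charts \emph{adapted}.

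Let $\sigma:\tilde M\to M$ be the blowing-up of $C$. A tilde marks the objects
attached to $f\circ\sigma$. The components of $\tilde D$ are the exceptional divisor
$\tilde D_0$ (we assume $0\notin I$) and the strict transforms $\tilde D_i$,
$i\in I$. We take
\[
(\tilde L_k,\tilde s_k)=\big(\sigma^*L_k\otimes\tilde L_0^{-1},\
\sigma^*s_k/\tilde s_0\big)\ \text{ for }k\in K,\qquad
(\tilde L_i,\tilde s_i)=(\sigma^*L_i,\sigma^*s_i)\ \text{ for }i\in I\setminus K.
\]
Then $\tilde N_0=\sum_{k\in K}N_k$, $\tilde N_i=N_i$ and $\tilde u=\sigma^*u$. Define
$\rho:\tilde P\to P$ above $\sigma$ by $v_k=\tilde v_0\tilde v_k$ for $k\in K$ and
$v_i=\tilde v_i$ for $i\in I\setminus K$. The definitions give
\begin{equation}\label{eq:rho}
F\circ\rho=\tilde F,\qquad z_k\circ\rho=\tilde z_0\tilde z_k\quad(k\in K),\qquad
z_i\circ\rho=\tilde z_i\quad(i\in I\setminus K).
\end{equation}

\subsection{The torus bundle over the exceptional divisor}\leavevmode

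\begin{lemma}\label{lem:product}
For an adapted chart $U$, there is an isomorphism
\[
\big(\rho,(\tilde z_k)_{k\in K},b\big):\
\tilde P_{|C\cap U}\ \longrightarrow\
P_{|C\cap U}\times\big((\C^K\times\C^m)\setminus\{0\}\big),
\]
where the map $b$ is multiplied by $t_0$ under the action of
$t\in(\C^*)^{\{0\}\cup I}$.
\end{lemma}

\begin{proof}
A point of $\sigma^{-1}(U)$ is a point $x\in U$ together with a line of
$\C^K\times\C^m$ through the origin that contains $h(x)$. The pair
$(\tilde L_0,\tilde s_0)$ is the tautological line bundle with its section $h$. Thus
$\tilde v_0$ is a nonzero vector $(a,b)\in\C^K\times\C^m$, and
$h=\tilde z_0\cdot(a,b)$.

For $x\in C$ we have $h(x)=0$, so $(a,b)$ is an arbitrary nonzero vector. It
determines the line, and then $\tilde v_k=v_k/\tilde v_0$ for $k\in K$ and
$\tilde v_i=v_i$ for $i\in I\setminus K$. Hence $(\rho,a,b)$ is an isomorphism onto
the stated product.

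On the whole of $\tilde P_{|U}$ we have
$\tilde z_0a_k=g_k=c_kz_k=c_k\tilde z_0\tilde z_k$, where functions on $P$ are
pulled back by $\rho$. Since $\tilde z_0\ne0$ on a dense set, $a_k=c_k\tilde z_k$.
As $c_k$ is a unit on $P_{|U}$, we may replace the coordinate $a_k$ by $\tilde z_k$.
\end{proof}

\subsection{Invariance of the motivic Milnor fibre}
The map $\rho$ changes the weights of the $\C^*$-actions, so we need the following
fact. It is \cite[Proposition 3.8]{CFP}, and we prove it by a similar monomial
change of coordinates.

\begin{lemma}\label{lem:weights}
Let $\varnothing\ne J\subset I$ and let $W\subset\Do_J$ be locally closed. The class
of $(L_J^\star)_{|W}$ for the action $v_j\mapsto\lambda^{k_j}v_j$ is the same for
all positive integers $k_j$.
\end{lemma}

\begin{proof}
By relation (i) we may assume that $W$ lies in a chart. Then
$(L_J^\star)_{|W}=W\times(\C^*)^J$ and $f_J=w(x)\prod_jc_j^{N_j}$ with $w$ a unit.
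Let $d=\gcd(N_j:j\in J)$ and $n=|J|-1$. The primitive vector $(N_j/d)_j$ belongs to
a basis of $\Z^J$. So there are monomial coordinates $r,r_1,\dots,r_n$ on $(\C^*)^J$
in which $f_J=w(x)r^d$. The action is diagonal in these coordinates, and $r$ has
weight $e=\sum_jk_jN_j/d\ge1$.

Let $Y_0=W\times\C^*$, with coordinates $(x,r)$. By inclusion--exclusion on the
coordinate subspaces of $\C^n$ and by relation (ii),
\[
\big[Y_0\times(\C^*)^n\big]
=\sum_{R\subset\{1,\dots,n\}}(-1)^{n-|R|}\big[Y_0\times\C^R\big]=(\LL-1)^n[Y_0].
\]
By relation (iii), $[Y_0]$ does not depend on $e$.
\end{proof}

The cancellation that ends the next proof is the one used in \cite[\S7]{CFP}. Lemma
\ref{lem:product} replaces the stratum by stratum analysis of normal bundles that
leads to it there.

\begin{prop}\label{prop:blowup}
We have $\sigma_*\mathcal S_{f\circ\sigma}=\Sf$ in $\KK D$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:A}(2), the terms of \eqref{eq:Sf} are strata of the algebraic
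log-space. They therefore agree above $D\setminus C$, where $\sigma$ is an
isomorphism. By additivity, it remains to compare the two sums above a locally closed
set $W\subset C\cap\Do_J$ contained in an adapted chart. Here $J\supset K$, and only
$Y=(L_J^\star)_{|W}=(P_1)_{|W}$ contributes to $\Sf$.

Above $W$ we have $\tilde z_0=0$, and $z_k=0$ for $k\in K$. So \eqref{eq:rho} and
Lemma \ref{lem:product} give
\[
(\tilde P_1)_{|W}\simeq Y\times\big((\{0,1\}^K\times\C^m)\setminus\{0\}\big),
\]
with $\tilde F$ equal to $F$ on the first factor. For $Q\subset K$, consider the
piece where $\tilde z_k=0$ for $k\in Q$ and $\tilde z_k=1$ for $k\in K\setminus Q$.
It is $(\tilde L^\star_{\tilde J})_{|W}$ with
$\tilde J=\{0\}\cup Q\cup(J\setminus K)$. It equals $Y\times\C^m$ if $Q\ne K$, and
$Y\times(\C^m\setminus\{0\})$ if $Q=K$.

The diagonal action on $\tilde L^\star_{\tilde J}$ has weight $1$ on $b$, weight $2$
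on $v_j$ for $j\in Q$, and weight $1$ on $v_j$ for $j\in J\setminus Q$. By relations
(i) and (ii) and Lemma \ref{lem:weights}, the class of the piece is $\LL^m[Y]$ if
$Q\ne K$, and $\LL^m[Y]-[Y]$ if $Q=K$. Therefore
\[
\sum_{Q\subset K}(-1)^{|\tilde J|}\big[(\tilde L^\star_{\tilde J})_{|W}\big]
=(-1)^{1+|J\setminus K|}\Big(\sum_{Q\subset K}(-1)^{|Q|}\Big)\LL^m[Y]
+(-1)^{|J|}[Y].
\]
The sum in parentheses vanishes because $K\ne\varnothing$. What remains is the
corresponding term for $f$.
\end{proof}

\begin{rmk}
Lemma \ref{lem:product} applies equally to $H=\Rp$. The map $\rho$ is equivariant
for a surjection $\Rp^{\{0\}\cup I}\to\Rp^I$ whose kernel, isomorphic to $\Rp$,
scales $((\tilde z_k)_k,b)$. So above $C$ the fibres of
$(\tilde M,\tilde D)^{\mathrm{top}}\to\Mtop$ are
$\big((\Ro^K\times\C^m)\setminus\{0\}\big)/\Rp$, as found in \cite[\S6]{CFP}. They
contract along straight lines onto the class of $((1,\dots,1),0)$.
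\end{rmk}

\section{The local motivic Milnor fibre}\label{sec:local}

Now let $f$ be a regular function on a variety $X$, let $X_0=f^{-1}(0)$ and
$x_0\in X_0$, and suppose that $\Omega=X\setminus X_0$ is dense and nonsingular. A
\emph{resolution} of $f$ is a proper morphism $\mu:M\to X$, which is an isomorphism
above $\Omega$, such that $f\circ\mu$ satisfies the assumptions of
\S\ref{ss:setup}. The class $\mathcal S_{f,x_0}$ is the fibre at $x_0$ of
$\mu_*\mathcal S_{f\circ\mu}\in\KK{X_0}$. In other words, it is the sum
\eqref{eq:Sf} for $f\circ\mu$, restricted above $\mu^{-1}(x_0)$.

We use weak factorisation in the following form. Call a compactification of $\Omega$
\emph{good} if it is nonsingular and its boundary is a simple normal crossings
divisor.

\begin{thm}[{\cite[Theorem 0.3.1]{AKMW}, see also \cite{Wlo03}}]\label{thm:WF}
Two good compactifications $V$ and $V'$ of $\Omega$ are joined by a chain of good
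compactifications $V=V_0,V_1,\dots,V_l=V'$ with the following properties. Of two
consecutive terms, one is the blowing-up of the other along a nonsingular centre that
lies in the boundary and has normal crossings with it. Each $V_i$ admits a morphism
to $V$ or to $V'$ extending the identity of $\Omega$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $\mu:M\to X$ and $\mu':M'\to X$ be two resolutions, and let $\overline X$ be a
compactification of $X$. By Nagata's theorem, $M$ and $M'$ have compactifications
that map to $\overline X$. Resolution of singularities can be performed without
modifying the simple normal crossings locus \cite{Sza94}, so we may take these to be
good compactifications $V\supset M$ and $V'\supset M'$ of $\Omega$. Since $\mu$ and
$\mu'$ are proper, the parts of $V$ and $V'$ above $X$ are $M$ and $M'$.

All the $V_i$ of Theorem \ref{thm:WF} map to $\overline X$, and their parts above
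$X$ are resolutions of $f$. Blowing up the components of each centre one at a time,
and discarding those of codimension one, we join $M$ to $M'$ by blowings-up and
blowings-down over $X$ of the kind studied in Section \ref{sec:bl}. Proposition
\ref{prop:blowup} gives $\mu_*\mathcal S_{f\circ\mu}=\mu'_*\mathcal S_{f\circ\mu'}$
in $\KK{X_0}$. Taking the fibre at $x_0$ completes the proof.
\end{proof}

\end{document}
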